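\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\s}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{An instance-optimal exit time finite state projection scheme:\\ choosing truncations with the divisible sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exit time finite state projection (ETFSP) scheme of Kuntz, Thomas, Stan, and Barahona approximates the exit distribution and occupation measure of a continuous-time Markov chain on a finite truncation. Its convergence theorem gives no rate and does not say which states to keep. We give a rule that adds one state at a time, using only the transition rates out of the states already chosen. We prove that: (i) for every chain, every final time, and all $m\leq n$, the error bound for the exit distribution after $n$ steps is at most $(n+1)/(n+1-m)$ times that of the best truncation with $m$ states; (ii) the same holds for the true error if the chain exits almost surely, and a sharp additive version holds otherwise; (iii) these results extend to the occupation measure given a Lyapunov function, while the rates alone allow no such guarantee; and (iv) no deterministic algorithm that learns the chain state by state has a smaller constant. In particular, the rule certifies any tolerance with at most twice as many states as are needed to certify half that tolerance. Even randomised algorithms cannot improve on this factor of two.
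\end{abstract}

\section{Introduction}

The exit of a Markov chain from a domain is described by two measures. The \emph{exit distribution} is the joint law of the time and place of exit, and the \emph{occupation measure} records the time spent in each state beforehand. Both are determined by linear ordinary differential equations (ODEs), one per state, so large or infinite domains must be truncated.

Kuntz, Thomas, Stan, and Barahona \cite{KTSB} introduced the \emph{exit time finite state projection} (ETFSP) scheme for this purpose, building on the finite state projection (FSP) scheme \cite{MK06}. Their main theorem shows that the approximations are lower bounds, that they converge as the truncation exhausts the state space, and that the missing probability mass bounds the error of the exit distribution. It leaves three matters open. There is no rate of convergence, and a poor sequence of truncations can converge arbitrarily slowly. The error bound for the exit distribution tends to zero only if exit is certain. The error bound for the occupation measure involves the unknown mean exit time.

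Ideally, the scheme would converge as fast as it does with the best possible truncations, for every chain and without prior knowledge of where the chain goes. We determine how nearly this can be achieved. Theorem~\ref{thm:main} gives an explicit sequence of truncations that competes with every other truncation, at all sizes and final times simultaneously. Theorem~\ref{thm:opt} shows that the constants, the error bound, and the hypotheses cannot be improved. It applies to all algorithms that learn the chain from the rows of its rate matrix, whether or not they are truncation schemes.

\paragraph{Related literature.}
Adaptive FSP methods select states by simulation, by probability, or by flux \cite{MK07,SH10,SV15,DCP26}. The recent method of \cite{DF26} samples first exits from subnetworks that are pruned using a submodular loss. A priori estimates for prescribed families of truncations are given in \cite{GY14,BPR25}. Computable error bounds have been derived from moment bounds \cite{KTSB21} and from Lyapunov functions \cite{IG22,MGL24}. Our inequality $e_t\leq\beta_t$ below is of the latter type, and we do not claim it as new. To our knowledge, none of these works compares the truncation used with the best truncation of a given size.

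In model checking, the termination of exploration algorithms is studied through decisiveness \cite{ABM07,FFY26}. A set that is left with small probability is called a \emph{core} \cite{KM20}, and finding a smallest core of a finite Markov chain is NP-hard \cite{Ahmadi22}. The closest positive result we know is that of Gollapudi, Kollias, Munagala, and Vijayaraghavan \cite{GKMV26}. Given an explicit finite weighted family of paths, they use a linear programming relaxation to find nested sets with a constant-factor trade-off between size and uncovered mass. We obtain a trade-off of this kind on a countable state space, without inspecting any state outside the truncation.

The growth process we use is the divisible sandpile of Levine and Peres \cite{LP09}. Related diffusions find sets of low conductance in undirected graphs \cite{FWY20}. Our constant has the same form as the Sleator--Tarjan ratio for paging \cite{ST85}. What is new here is the use of the sandpile to choose truncations, the resulting comparison with all other truncations, and the matching lower bounds.

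\subsection{The sandpile ETFSP scheme: statement of the problem and main results}

\subsubsection{Problem definition}
Let $X$ be a minimal time-homogeneous continuous-time chain on a countable set $\s$, with stable and conservative rate matrix $Q=(q(x,y))$, initial distribution $\gamma$, and explosion time $T_\infty$. For $A\subseteq\s$, put $\tau_A:=\inf\{s\in[0,T_\infty):X_s\notin A\}$, with $\inf\emptyset=\infty$. Fix a domain $\D\subseteq\s$ and write $\tau:=\tau_\D$. The exit distribution and occupation measure are the measures on $[0,\infty)\times\s$ given by
\[
\mu(C):=\Pb(\tau<\infty,\ (\tau,X_\tau)\in C),\qquad
\nu(C):=\Eb\int_0^{\tau\wedge T_\infty}1_C(s,X_s)\,ds .
\]
We write $\norm{\rho}:=\sup_C|\rho(C)|$, and $\rho(f)$ for the integral of a function $f$ of the state.

A \emph{truncation} is a finite set $A\subseteq\D$. Let $\nu^A(s,\cdot):=\gamma_A\exp(sQ_A)$, where the subscripts denote restriction to $A$, and extend it by zero outside $A$. The outflow from $A$ is
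\[
\phi^A(ds,x):=\gamma(x)\delta_0(ds)+\sum_{y\in A}\nu^A(s,y)q(y,x)\,ds,\qquad x\notin A .
\]
For a final time $t\in[0,\infty]$, the ETFSP approximation $\mu^A_t$ is the restriction of $\phi^A$ to times $s\leq t$ and states in $\D^c$. The approximation $\nu^A_t$ has density $\nu^A(s,x)1_{\{s\leq t\}}$. The outflow that stays in the domain is the \emph{leak}
\[
h_A(x):=\phi^A([0,\infty),x)\quad\text{for }x\in\D\setminus A,\qquad h_A(x):=0\quad\text{otherwise}.
\]
The version of the scheme in \cite{KTSB} also discards all but finitely many states of $\D^c$. This can only increase the errors and their bounds, so our comparisons cover all the truncations considered there.

To treat both measures at once, we fix a \emph{Lyapunov pair}, that is, functions $V:\s\to[0,\infty)$ and $g:\D\to[0,\infty)$ with
\begin{equation}\label{eq:lyap}
QV(x):=\sum_{y\in\s}q(x,y)V(y)\leq-g(x)\quad\forall x\in\D,\qquad\gamma(V)<\infty .
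\end{equation}
Put $L:=\mu(V)+\nu(g)$, and let $v(x)$ be the value of $L$ for the chain started at $x$. Put also
\[
L_t(A):=\mu^A_t(V)+\nu^A_t(g),\qquad\eta(A):=\sum_{x\in\D}h_A(x)V(x).
\]
The \emph{error} $e_t$ and the two \emph{error bounds} $\beta_t,\varepsilon_t$ are
\begin{align*}
e_t(A)&:=L-L_t(A),\\
\beta_t(A)&:=\eta(A)+L_\infty(A)-L_t(A),\\
\varepsilon_t(A)&:=\gamma(V)-L_t(A).
\end{align*}
Both bounds depend on $Q$ only through the rows indexed by $A$. Two pairs are of particular interest.
\begin{itemize}
\item[(E)] $V\equiv1$ and $g\equiv0$. This is a Lyapunov pair for \emph{every} chain. Here $e_t(A)=\norm{\mu-\mu^A_t}$, and $\varepsilon_t$ is the error bound of \cite{KTSB}.
\item[(O)] $g\equiv1$, and $V$ is any solution of \eqref{eq:lyap} that vanishes on $\D^c$. Here $e_t(A)=\norm{\nu-\nu^A_t}$, and $\varepsilon_t$ is the bound of \cite{KTSB} with $\gamma(V)$ in place of the mean exit time.
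\end{itemize}

\subsubsection{The sandpile ETFSP scheme}\label{sec:scheme}
Start with $A_0:=\emptyset$ and $a_0\equiv0$. For $k=0,1,\dots$, do the following.
\begin{enumerate}
\item Compute $H_k(x):=h_{A_k}(x)V(x)$. If $H_k\equiv0$, stop and set $A_n:=A_k$ for all $n>k$.
\item Choose a state $x_{k+1}$ that minimises $(1-a_k(x))/H_k(x)$ among those with $H_k(x)>0$. Call the minimum $s_k$.
\item Set $a_{k+1}:=a_k+s_kH_k$ and $A_{k+1}:=A_k\cup\{x_{k+1}\}$.
\end{enumerate}
After $n$ steps, return $\mu^{A_n}_t$, $\nu^{A_n}_t$, and the bound $\beta_t(A_n)$.

The minimum is attained because $a_k$ and $H_k$ are summable (Lemma~\ref{lem:lyap}). The set $A_n$ has at most $n$ states, does not depend on $t$, and is found by reading only the rows of $Q$ that it indexes. One may picture mass being poured onto $\s$ according to $\gamma$. Each state $x\in\D$ retains up to $1/V(x)$ and passes any excess along the jump chain, and $A_n$ consists of the first $n$ states to fill.

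\subsubsection{Theoretical characterisation of the scheme}

\begin{theorem}[The sandpile ETFSP scheme]\label{thm:main}
Let $(V,g)$ be a Lyapunov pair, $t\in[0,\infty]$ a final time, and $B$ any truncation. Put $m:=|B|$.
\begin{enumerate}[label=(\roman*)]
\item (Lower bounds and computable error bounds) We have $\mu^B_t\leq\mu$, $\nu^B_t\leq\nu$, and
\[
0\leq e_t(B)\leq\beta_t(B)\leq\varepsilon_t(B)\leq\gamma(V).
\]
The quantities $e_t(B)$, $\beta_t(B)$, and $\varepsilon_t(B)$ are non-increasing in $B$ and in $t$.
\item (Near-optimality of the error bounds) For all $n\geq m$,
\begin{equation}\label{eq:main}
\beta_t(A_n)\leq\frac{n+1}{n+1-m}\,\beta_t(B),\qquad
\varepsilon_t(A_n)\leq\frac{n+1}{n+1-m}\,\varepsilon_t(B).
\end{equation}
\item (Near-optimality of the error) For all $n\geq0$,
\begin{equation}\label{eq:add}
e_t(A_n)\leq e_t(B)+\frac{m}{n+1}\,\varepsilon_t(A_n).
\end{equation}
If $V\leq\kappa v$ on $\D$ for some $\kappa\geq1$ with $\kappa m<n+1$, then
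\begin{equation}\label{eq:kappa}
e_t(A_n)\leq\frac{n+1}{n+1-\kappa m}\,e_t(B).
\end{equation}
For the pair (E), $\Pb(\tau<\infty)=1$ implies $e_t=\beta_t=\varepsilon_t$, so \eqref{eq:main} then holds for the error itself.
\item (Size of the truncation) Let $\zeta>0$ and $\theta\in(0,1]$. If $\beta_t(B)\leq(1-\theta)\zeta$, then $\beta_t(A_n)<\zeta$ for $n=\lfloor m/\theta\rfloor$. The same holds for $\varepsilon_t$.
\item (Convergence) If $t_n\to\infty$, then $e_{t_n}(A_n)\to0$ and $\beta_{t_n}(A_n)\to\inf_A\eta(A)$. For the pair (E), this infimum is the probability of visiting infinitely many states before time $\tau\wedge T_\infty$. For that pair, we also have $\lVert\nu-\nu^{A_n}_{t_n}\rVert\to0$ whenever $\Eb[\tau\wedge T_\infty]<\infty$.
\end{enumerate}
\end{theorem}

Parts (ii)--(iv) are the main contribution. For the exit distribution they need no hypothesis on the chain, which may be reducible or explosive. The assumption $\sum_{x\in\D}\gamma(x)|q(x,x)|<\infty$ made in \cite{KTSB} is not required.

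To state the converse, we consider \emph{algorithms} that know $\s$, $\D$, and $\gamma$, and read finitely many rows of $Q$, one at a time. They may compute without limit, and they return a finite signed measure $\tilde\mu$ or $\tilde\nu$. Rows outside $\D$ do not affect $\mu$ or $\nu$, so we disregard them. An error bound is \emph{guaranteed} if it is valid for every rate matrix that has the rows read and satisfies \eqref{eq:lyap}. The last condition is vacuous for the pair (E).

\begin{theorem}[Optimality of the scheme]\label{thm:opt}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item (The error bound) Suppose that $\D\neq\s$ and that an algorithm, possibly randomised, reads the rows in $B$ and returns a guaranteed bound $\tilde\varepsilon$. If it approximates $\mu$, then $\tilde\varepsilon\geq\beta_\infty(B)$ for the pair (E). If it approximates $\nu$ given a pair (O), then $\tilde\varepsilon\geq\beta_\infty(B)/2$.
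\item (The constant) Let $1\leq m\leq n$ and $\xi>0$. There are $\s,\D,\gamma$ with the following property. For every deterministic algorithm that reads a set $A$ of at most $n$ rows, there are a rate matrix and a truncation $B$ of size $m$ such that
\[
\norm{\mu-\tilde\mu}\geq1-\xi,\qquad\norm{\nu-\nu^A_\infty}\geq1-\xi,\qquad
\norm{\mu-\mu^B_\infty}=\norm{\nu-\nu^B_\infty}=\frac{n+1-m}{n+1}.
\]
Moreover, $\tau$ is exponential with mean one from every state of $\D$.
\item (The hypotheses) With the same $\s,\D,\gamma$, every such algorithm admits a rate matrix and a truncation $B$ of size $m$ with
\[
\mu^B_\infty=\mu,\qquad\norm{\mu-\tilde\mu}\geq\frac{m}{n+1}-\xi .
\]
If the algorithm approximates $\nu$ and is given no Lyapunov function, it admits a rate matrix and a one-state truncation $B$ with $\norm{\nu-\nu^B_\infty}\leq\xi$ and $\norm{\nu-\tilde\nu}\geq1/\xi$.
\item (Randomisation) Let $\theta,\zeta\in(0,1]$ and $c<\lfloor1/\theta\rfloor$. There are $\s,\D,\gamma$ with the following property. Consider any randomised algorithm that stops only when it has a guaranteed bound smaller than $\zeta$ for $\mu$. There are a rate matrix with $\Pb(\tau<\infty)=1$ and a truncation $B$ with $\norm{\mu-\mu^B_\infty}\leq(1-\theta)\zeta$ for which the algorithm reads more than $c|B|$ rows on average.
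\end{enumerate}
\end{theorem}

By (i) and \eqref{eq:main}, if any algorithm guarantees an error $\tilde\varepsilon$ for $\mu$ after reading $m$ rows, then the sandpile scheme guarantees $2\tilde\varepsilon$ with $2m$ rows. Part (ii) shows that the constant in \eqref{eq:main} is exact for all $1\leq m\leq n$. Part (iii) shows that the additive term in \eqref{eq:add} is needed when exit is uncertain. Part (iv) shows that the factor $1/\theta$ in Theorem~\ref{thm:main}(iv) is optimal among randomised algorithms when $1/\theta$ is an integer, and is always within a factor of two of optimal.

\subsubsection{Paper structure}
Sec.~\ref{sec:prelim} establishes how the error changes when a truncation is enlarged. Theorem~\ref{thm:main} is proved in Sec.~\ref{sec:proof}, which also treats finite horizons and the cost of the rule. Theorem~\ref{thm:opt} is proved in Sec.~\ref{sec:opt}. Sec.~\ref{sec:app} contains applications, and Sec.~\ref{sec:disc} discusses what remains open.

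\section{Preliminaries}\label{sec:prelim}

We use the following standard description of a chain killed on leaving a finite set. It is the characterisation in \cite[Sec.~2.2]{KTSB} applied to the domain $A$, for which the integrability assumption there holds automatically.

\begin{lemma}\label{lem:prob}
For every truncation $A$, we have $\nu^A(s,x)=\Pb(X_s=x,\ s<\tau_A)$, and $\phi^A$ is the law of $(\tau_A,X_{\tau_A})$ on $\{\tau_A<\infty\}$.
\end{lemma}

A chain cannot explode inside a finite set, so $\tau_A\leq\tau\wedge T_\infty$ almost surely. By the lemma,
\begin{equation}\label{eq:rep}
\begin{gathered}
\mu^A_t(C)=\Pb(\tau_A=\tau<\infty,\ \tau\leq t,\ (\tau,X_\tau)\in C),\qquad
\nu^A_t(C)=\Eb\int_0^{\tau_A\wedge t}1_C(s,X_s)\,ds,\\
h_A(x)=\Pb(\tau_A<\infty,\ X_{\tau_A}=x)\qquad\forall x\in\D .
\end{gathered}
\end{equation}
Hence $\mu^A_t\leq\mu$ and $\nu^A_t\leq\nu$, and both approximations increase with $A$ and $t$.\footnote{In particular, $\nu^A_t$ has mass $\Eb[\tau_A\wedge t]$. The formula for this mass in the preprint version of \cite[Theorem~1.1(ii)]{KTSB} omits the time spent by paths that leave the truncation before the domain. We do not use that formula.}

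Let truncations $B_k$ increase to $\D$. A path visits finitely many states in $[0,s]$ whenever $s<T_\infty$. Therefore $\tau_{B_k}\uparrow\tau\wedge T_\infty$ almost surely, and $\tau_{B_k}=\tau$ eventually on $\{\tau<\infty\}$. Monotone convergence gives
\begin{equation}\label{eq:sup}
L=\sup_{B,\ t<\infty}L_t(B).
\end{equation}
Define
\[
U(A):=L_\infty(A)+\eta(A)=\nu^A_\infty(g)+\phi^A(V),
\]
so that $\beta_t=U-L_t$. Write $\ell_x(A)$ and $u_x(A)$ for the values of $L_\infty(A)$ and $U(A)$ when the chain starts at $x$.

\begin{lemma}\label{lem:lyap}
We have $U(A)\leq\gamma(V)$ and $L\leq\gamma(V)$. In particular, $\ell_x(A)\leq u_x(A)\leq V(x)$ and $v(x)\leq V(x)$ for all $x$.
\end{lemma}

\begin{proof}
By the definition of $\nu^A$ and \eqref{eq:lyap},
\[
\frac{d}{ds}\sum_{y\in A}\nu^A(s,y)V(y)=\sum_{y,z\in A}\nu^A(s,y)q(y,z)V(z)
\leq-\sum_{y\in A}\nu^A(s,y)\Big(g(y)+\sum_{z\notin A}q(y,z)V(z)\Big).
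\]
Integrate over $[0,\infty)$, use $V\geq0$, and add $\sum_{x\notin A}\gamma(x)V(x)$ to both sides. This gives $\nu^A_\infty(g)+\phi^A(V)\leq\gamma(V)$. The bound on $L$ follows from \eqref{eq:sup}. For the last claim, take $\gamma$ to be a point mass.
\end{proof}

The next lemma says that a competitor $B$ can only outperform $A$ to the extent that $A$ leaks into $B$.

\begin{lemma}\label{lem:exchange}
Let $F$ be one of $e_t,\beta_t,\varepsilon_t$. Then $F$ is non-increasing under inclusion, and
\begin{equation}\label{eq:exchange}
F(A)-F(B)\leq\sum_{x\in B}h_A(x)V(x)
\end{equation}
for all truncations $A$ and $B$. Moreover, $e_\infty(A)=\sum_xh_A(x)v(x)$.
\end{lemma}

\begin{proof}
Let $C\supseteq A$ be a truncation, and apply the strong Markov property at $\tau_A$. If $\tau_A=\infty$ or $X_{\tau_A}\notin\D$, then $\tau_A=\tau_C=\tau$ and nothing further accrues. Otherwise the chain restarts from $X_{\tau_A}\in\D\setminus A$. By \eqref{eq:rep},
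\begin{align*}
L&=L_\infty(A)+\sum_xh_A(x)v(x),\\
L_\infty(C)&=L_\infty(A)+\sum_xh_A(x)\ell_x(C),\\
U(C)&=L_\infty(A)+\sum_xh_A(x)u_x(C).
\end{align*}
All terms are finite by Lemma~\ref{lem:lyap}. The first identity is the formula for $e_\infty$.

For $x\in\D\setminus C$, we have $\ell_x(C)=0$ and $u_x(C)=V(x)$. Also, $\mu^C_\infty-\mu^A_\infty$ and $\nu^C_\infty-\nu^A_\infty$ are non-negative measures, so restricting them to times $s\leq t$ can only decrease their integrals. Hence
\begin{align}
0\leq L_t(C)-L_t(A)&\leq\sum_{x\in C}h_A(x)\ell_x(C),\label{eq:dL}\\
0\leq U(A)-U(C)&=\sum_{x\in C}h_A(x)\big(V(x)-u_x(C)\big).\label{eq:dU}
\end{align}
For $F=e_t$ or $\varepsilon_t$, the difference $F(A)-F(C)$ is $L_t(C)-L_t(A)$. For $F=\beta_t$, it is the sum of the differences in \eqref{eq:dL} and \eqref{eq:dU}. Since $\ell_x(C)\leq u_x(C)\leq V(x)$, in each case
\[
0\leq F(A)-F(C)\leq\sum_{x\in C}h_A(x)V(x).
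\]
This proves monotonicity. To obtain \eqref{eq:exchange}, take $C=A\cup B$, and use $F(B)\geq F(C)$ and the fact that $h_A$ vanishes on $A$.
\end{proof}

\section{Theoretical characterisation of the scheme: proof of Theorem~\ref{thm:main} and finite horizons}\label{sec:proof}

The idea is to count where the poured mass settles. As long as the current truncation is worse than $B$ by a fixed factor, Lemma~\ref{lem:exchange} forces a fixed proportion of its leak into $B$. But $B$ can hold only $|B|$ units, which limits how many states can fill in the meantime. We isolate this argument in a form that does not refer to the chain.

\begin{lemma}\label{lem:fill}
For each truncation $A$, let $H_A$ be a finite measure on $\D$ that vanishes on $A$. Construct $(A_n)$ as in Sec.~\ref{sec:scheme} with $H_k:=H_{A_k}$. Let $F$ be a non-negative function of the truncation that is non-increasing under inclusion, and let $\kappa>0$. Suppose that
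\begin{equation}\label{eq:hyp}
F(A)-F(B)\leq H_A(B),\qquad H_A(\D)\leq\kappa F(A)
\end{equation}
for all $A$ and $B$. Then, for all $n$ and $B$,
\begin{equation}\label{eq:fill}
F(A_n)\leq F(B)+\frac{\kappa|B|}{n+1}\,F(A_n).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $F(A_n)>F(B)$. Put $\sigma:=1-F(B)/F(A_n)\in(0,1]$. For $k\leq n$ we have $F(A_k)\geq F(A_n)$, so \eqref{eq:hyp} gives
\begin{equation}\label{eq:share}
H_k(B)\geq F(A_k)-F(B)\geq\sigma F(A_k)\geq\frac{\sigma}{\kappa}H_k(\D).
\end{equation}
In particular $H_k(B)>0$, so the scheme does not stop at any $k\leq n$. Thus $A_{n+1}$ is defined and has $n+1$ elements.

By induction, $s_k\geq0$, $a_k\leq1$ everywhere, and $a_k=1$ on $A_k$. Multiply \eqref{eq:share} by $s_k$ and sum over $k\leq n$. Since $a_{n+1}=\sum_{k\leq n}s_kH_k$, we get
\[
|B|\geq\sum_{x\in B}a_{n+1}(x)\geq\frac{\sigma}{\kappa}\sum_{x\in\D}a_{n+1}(x)\geq\frac{\sigma}{\kappa}(n+1).
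\]
Hence $\sigma\leq\kappa|B|/(n+1)$, which is \eqref{eq:fill}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $H_A(x):=h_A(x)V(x)$, so that $H_A(\D)=\eta(A)$. Lemma~\ref{lem:exchange} supplies monotonicity and the first condition in \eqref{eq:hyp} for each of $e_t,\beta_t,\varepsilon_t$.

(i) The lower bounds and the monotonicity in $t$ follow from \eqref{eq:rep}. Lemmas~\ref{lem:lyap} and~\ref{lem:exchange} give
\[
L=L_\infty(B)+\sum_xh_B(x)v(x)\leq U(B)\leq\gamma(V).
\]
Subtracting $L_t(B)$ gives $e_t\leq\beta_t\leq\varepsilon_t$.

(ii) We have $\eta\leq\beta_t\leq\varepsilon_t$. Apply Lemma~\ref{lem:fill} with $\kappa=1$ to $\beta_t$ and to $\varepsilon_t$, and rearrange.

(iii) The difference $\varepsilon_t-e_t=\gamma(V)-L$ does not depend on the truncation. Subtracting it from both sides of \eqref{eq:fill} for $F=\varepsilon_t$ and $\kappa=1$ gives \eqref{eq:add}. If $V\leq\kappa v$ on $\D$, then $\eta\leq\kappa e_\infty\leq\kappa e_t$ by Lemma~\ref{lem:exchange}. Lemma~\ref{lem:fill} with $F=e_t$ then gives \eqref{eq:kappa}. For the pair (E), $\gamma(V)-L=\Pb(\tau=\infty)$, which proves the last claim.

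(iv) For $n=\lfloor m/\theta\rfloor$, we have $n\geq m$ and $1-m/(n+1)>1-\theta$. Now use \eqref{eq:main}.

(v) Fix $B$ and $t<\infty$. By (i)--(iii),
\[
\limsup_ne_{t_n}(A_n)\leq e_t(B),\qquad\limsup_n\beta_{t_n}(A_n)\leq\beta_t(B).
\]
The first bound can be made arbitrarily small by \eqref{eq:sup}. In the second, $\beta_t(B)\to\eta(B)$ as $t\to\infty$, while $\beta_{t_n}(A_n)\geq\eta(A_n)$. This proves both limits.

Now take the pair (E). Then $\eta(A)$ is the probability of visiting $\D\setminus A$ before $\tau\wedge T_\infty$. Letting $A$ increase to $\D$ identifies the infimum.

Finally, let $A_\infty:=\bigcup_nA_n$ and $y\in\D\setminus A_\infty$. A path that leaves $A_j$ at $y$ also leaves each later $A_k$ at $y$. So if $h_{A_j}(y)=p>0$, the scheme never stops and $1\geq p\sum_{k\geq j}s_k$. This is impossible, because $n+1\leq\sum_xa_{n+1}(x)\leq\sum_{k\leq n}s_k$ for every $n$. Thus $h_{A_j}(y)=0$ for all $j$. A path that leaves $A_\infty$ at $y$ has visited finitely many states, and so leaves some $A_j$ at $y$. Hence the chain almost surely avoids $\D\setminus A_\infty$ before exit, and $\tau_{A_n}\uparrow\tau\wedge T_\infty$. The mass $\Eb[\tau_{A_n}\wedge t_n]$ of $\nu^{A_n}_{t_n}$ therefore tends to that of $\nu$. Since $\nu^{A_n}_{t_n}\leq\nu$, the claim follows.
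\end{proof}

\subsection*{Finite horizons and the FSP scheme}
If only times up to $t$ matter, no Lyapunov function is needed.

\begin{corollary}\label{cor:fsp}
Let $\psi:[0,\infty)\to[0,\infty)$ be non-increasing. Put $H_A(x):=\int\psi(s)\,\phi^A(ds,x)$ for $x\in\D\setminus A$, and $F(A):=H_A(\D)$. The truncations built from $H_k:=H_{A_k}$ satisfy
\[
F(A_n)\leq\frac{n+1}{n+1-|B|}\,F(B)\qquad\text{whenever }|B|\leq n .
\]
\end{corollary}

\begin{proof}
Let $G_A:=\psi(\tau_A)$ if $\tau_A<\infty$ and $X_{\tau_A}\in\D$, and $G_A:=0$ otherwise. Then $F(A)=\Eb[G_A]$. If $A\subseteq C$, then $G_C\leq G_A$, with equality unless $\tau_A<\infty$ and $X_{\tau_A}\in C$. Thus $0\leq F(A)-F(C)\leq H_A(C)$. Taking $C=A\cup B$ verifies \eqref{eq:hyp} with $\kappa=1$.
\end{proof}

For $\psi=1_{[0,t]}$, the quantity $F(A)$ bounds the error of the exit distribution on $[0,t]$. If also $\D=\s$, it is the FSP error bound of \cite{MK06}. For $\psi(s)=\max\{t-s,0\}$, it bounds the error of the occupation measure on $[0,t]$.

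The proof uses only that $\phi^A$ is the law of $(\tau_A,X_{\tau_A})$, so it applies to time-inhomogeneous chains too. Applied to $(X_s,\lfloor s/\Delta\rfloor)$, it covers truncations that change at every time step of length $\Delta$, with their sizes summed over the steps.

\subsection*{Computing the leaks}
The leaks can be updated by state elimination, as in \cite{GTH85}. Let $\rho_k$ be the law of $X_{\tau_{A_k}}$ on $\{\tau_{A_k}<\infty\}$ for the chain started at $x_k$. By the strong Markov property,
\[
h_{A_k}=h_{A_{k-1}}+h_{A_{k-1}}(x_k)\rho_k\qquad\text{on }\D\setminus A_k .
\]
To find $\rho_k$, start from the law $r$ of the first jump from $x_k$. For $j=1,\dots,k-1$ in turn, replace the mass $r(x_j)$ at $x_j$ by $r(x_j)\rho_j$. Then $\rho_k$ is the restriction of $r$ to $A_k^c$, divided by $1-r(x_k)$. It is zero if $x_k$ is absorbing or $r(x_k)=1$.

Suppose that $N$ states lie in the support of $\gamma$ or within one jump of $A_n$. Then the first $n$ steps take $O(n^2N)$ operations in total, the cost of one Gaussian elimination on the rows of $A_n$.

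\section{Optimality of the scheme: proof of Theorem~\ref{thm:opt}}\label{sec:opt}

In each part, we exploit the rows that the algorithm has not read. In the examples for (ii)--(iv), all states outside $\D$ are absorbing.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(i) Fix $w\notin\D$. Changing rows in $\D\setminus B$ does not affect $h_B$, and so does not affect $\beta_\infty(B)=\eta(B)$.

For (E), give each state of $\D\setminus B$ a single transition, to $w$ at rate $\lambda$. The new chain exits at a finite time $\tau\geq T$ with probability at least $\eta(B)\mathrm{e}^{-\lambda T}$. Hence
\[
\tilde\varepsilon\geq\eta(B)\mathrm{e}^{-\lambda T}-|\tilde\mu([T,\infty)\times\s)| .
\]
Let $\lambda\to0$ and then $T\to\infty$.

For (O), \eqref{eq:lyap} forces $V>0$ on $\D$. Give each $x\in\D\setminus B$ a single transition, to $w$ at rate $r/V(x)$, where $r\geq1$. This preserves \eqref{eq:lyap}, and the new occupation measure has mass $\norm{\nu^B_\infty}+\eta(B)/r$. The total mass of $\tilde\nu$ is within $\tilde\varepsilon$ of this number for every $r\geq1$. Therefore $2\tilde\varepsilon\geq\eta(B)$.

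(ii) Let $\D$ be the disjoint union of sets $Z$ and $Y$, each of size $n+1$. Let $\D^c=\{w_0,w_1,\dots\}$, and let $\gamma$ be uniform on $Z$. Put $d:=n+1-m$, and choose $\Lambda$ with $(\Lambda/(\Lambda+1))^n>1-\xi/2$.

We define the rows as they are read. A state $x$ that is read jumps to $w_0$ at rate $1$, and at rate $\Lambda$ to a \emph{successor} $x^+\neq x$ that has not yet been read. We take $x^+\in Z$ if $x\in Z$ and at least $d$ states of $Z$ were read before $x$. Otherwise we take $x^+\in Y$. A successor is always available, because at most $n$ rows are read. Once the algorithm returns $\tilde\mu$, choose $j\geq1$ with $|\tilde\mu([0,\infty),w_j)|<\xi/2$. Give every unread state of $\D$ a single transition, to $w_j$ at rate $1$.

Every state of $\D$ has total rate $1$ into $\D^c$, so $\tau$ is exponential with mean one. Thus $v\equiv1$ on $\D$, both for (E) and for (O) with $V=1_\D$. By Lemma~\ref{lem:exchange},
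\[
\norm{\mu-\mu^C_\infty}=\norm{\nu-\nu^C_\infty}=\sum_xh_C(x)\qquad\text{for every truncation }C .
\]
A successor is read after its predecessor or not at all. So following successors leads to an unread state within $n$ jumps, and
\[
\mu([0,\infty),w_j)=\sum_xh_A(x)\geq\Big(\frac{\Lambda}{\Lambda+1}\Big)^n>1-\frac{\xi}{2}.
\]
This proves the two lower bounds.

Let $B$ consist of $m$ states of $Z$, none of which is among the first $d$ states of $Z$ to be read. If some $x\in B$ was read, then $B$ is exactly $Z$ without those $d$ states, and so $x^+\in B$. Hence there is no transition from $B$ to $\D\setminus B$, and $\sum_xh_B(x)=\gamma(Z\setminus B)=d/(n+1)$.

(iii) Repeat the construction, but report the first $d$ states of $Z$ to be read as absorbing. At the end, choose $B$ as before and make any unread states of $Z\setminus B$ absorbing too. Only paths that start in $B$ can exit, and they stay in $B$ until they do. So $\mu^B_\infty=\mu$. The chain exits at $w_j$ with probability at least $(1-\xi/2)m/(n+1)$, which gives the first claim.

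For the second claim, report each state read as having a single transition, to $w_0$ at rate $1/\xi$. Do the same for the unread states, except for one $z\in Z$, which gets rate $\lambda$. For $B=\{z\}$, we have $\norm{\nu-\nu^B_\infty}\leq\xi$. The mass of $\nu$ is at least $1/((n+1)\lambda)$, while $\tilde\nu$ does not depend on $\lambda$. Take $\lambda$ small.

(iv) Put $K:=\lfloor1/\theta\rfloor$, and choose an integer $M$ with $KM+1>c(M+1)$. Let $\D:=\{1,\dots,K\}\times\{1,\dots,KM+1\}$ and $\D^c:=\{w\}$. Let $\gamma(i,1):=\zeta/K$ for each $i$, and $\gamma(w):=1-\zeta$. In the \emph{unmarked} chain, $(i,j)$ jumps to $(i,j+1)$, and the last state of each line jumps to $w$, all at rate $1$.

Call the $KM$ states with $j\leq M$ \emph{candidates}. Mark a uniformly random candidate $(I,J)$ by redirecting its jump to $w$. The truncation $B:=\{(I,1),\dots,(I,J)\}$ has error $\zeta(1-1/K)\leq(1-\theta)\zeta$ and mean size $(M+1)/2$.

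By (i), the algorithm can stop only when the set $A$ of rows read satisfies $\eta(A)<\zeta$. This requires $A$ to contain the marked state or a whole line. Fix the algorithm's random choices. Rank the candidates in the order in which it reads them on the unmarked chain, placing unread ones last. Until it reads the marked state, it behaves as on the unmarked chain. So if the marked state has rank $r$, the algorithm either reads at least $r$ candidates or reads a whole line of $KM+1>r$ states.

The rank is uniform on $\{1,\dots,KM\}$, so the mean number of rows read is at least $(KM+1)/2>c\,\Eb|B|$. Averaging over the algorithm's random choices, we conclude that some position of the mark has the required property.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Rates of convergence}
Let $F$ be $\beta_t$ or $\varepsilon_t$, and put $F^*(m):=\inf\{F(B):|B|\leq m\}$. The scheme inherits the decay of $F^*$.

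\begin{corollary}\label{cor:rates}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $F^*(m)\leq C(m+1)^{-\alpha}$ for all $m$, where $\alpha>0$, then $F(A_n)\leq\mathrm{e}(1+\alpha)C(n+1)^{-\alpha}$ for all $n$.
\item We always have $F^*(n)\leq F(A_n)\leq(n+1)F^*(n)$. In particular, if $F^*$ is positive and decays faster than every power, then $\log F(A_n)/\log F^*(n)\to1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use \eqref{eq:main} with $m=\lfloor\alpha(n+1)/(1+\alpha)\rfloor$. The ratio is then at most $1+\alpha$, and $(m+1)^{-\alpha}\leq(1+1/\alpha)^\alpha(n+1)^{-\alpha}$. For (ii), take $m=n$.
\end{proof}

It matters that the scheme accumulates the leaks over the steps. Suppose instead that we always add the state with the largest current leak. Let $\gamma$ put mass $2/(K+2)$ on the head of a line of $n+1$ states, and mass $1/(K+2)$ on each of $K$ states that exit in one jump. This greedy rule spends all $n$ steps on the line and has error $1$, however large $n$ is. The $K$ other states form a truncation with error $2/(K+2)$.

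\subsection{A gene expression model}
Consider the threshold model of \cite[Sec.~4.1]{KTSB}. The state $(i,p)$ counts mRNAs and proteins. The number $i$ rises by one at rate $k_1$ and falls by one at rate $k_2i$. The number $p$ rises by one at rate $k_3i$ and falls by one at rate $k_4p$. The rate constants are positive, the chain starts at $(0,0)$, and $\D=\{p<p_c\}$.

Define $b_0:=1$, $\Delta_p:=(1+k_2/k_1)b_p/k_3$, and $b_{p+1}:=1+k_4(p+1)\Delta_p$. By induction, $b_p$ is non-decreasing. Put $V:=0$ on $\D^c$ and
\[
V(i,p):=\sum_{j=p}^{p_c-1}\Delta_j+1_{\{i=0\}}\frac{b_p}{k_1}\qquad\text{on }\D .
\]
For $i\geq1$, we have $QV\leq-k_3\Delta_p+(b_p-1)+k_2b_p/k_1=-1$. For $i=0$, we have $QV\leq-b_p+(b_p-1)=-1$. So $V$ gives a pair of type (O), and with it a computable error bound for the occupation measure.

To obtain a rate, compare with $B_r:=\{i<r,\ p<p_c\}$, which has $rp_c$ states. The function $W(i,p):=\sum_{j=0}^{i-1}j!\,(k_2/k_1)^j$ satisfies $QW=k_11_{\{i=0\}}$. Hence $(W+k_1V,0)$ is a Lyapunov pair. The leak from $B_r$ is supported on $\{i=r\}$, so Lemma~\ref{lem:lyap} gives
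\[
\sum_xh_{B_r}(x)\leq k_1V(0,0)\,\frac{(k_1/k_2)^{r-1}}{(r-1)!}.
\]
Take $r=\lfloor n/p_c\rfloor$ in Corollary~\ref{cor:rates}(ii), and note that $V$ is bounded. For either of the pairs (E) and (O), we obtain
\[
e_\infty(A_n)\leq\beta_\infty(A_n)\leq\exp\Big(-(1-o(1))\,\frac{n\log n}{p_c}\Big).
\]
The sets $B_r$ and the function $W$ enter only the analysis. The scheme does not need them.

\section{Discussion}\label{sec:disc}

With sandpile truncations, the ETFSP scheme comes within the best possible factor of every competing truncation, and its error bound for the exit distribution is the smallest that the rows read can justify. Theorem~\ref{thm:main}(v) and Theorem~\ref{thm:opt}(i) also settle when certified approximation from the rows is possible. For $\D\neq\s$, the exit distribution can be certified to every tolerance if and only if the chain almost surely visits finitely many states before time $\tau\wedge T_\infty$. This is weaker than the condition $\Pb(\tau<\infty)=1$ under which the bound of \cite{KTSB} vanishes. Since the approximations are lower bounds, their time and space marginals have the same errors, and the guarantees of Theorem~\ref{thm:main} carry over to them.

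The results have some limits. We measure cost by the number of states and assume exact arithmetic, and we report no numerical experiments. The lower bounds concern algorithms that learn the chain from its rows, and do not rule out gains from a formula for the rates. Finally, we have not found the exact constant for randomised algorithms when $1/\theta$ is not an integer, or when the number of rows is fixed in advance. In the first case, Theorem~\ref{thm:main}(iv) and Theorem~\ref{thm:opt}(iv) place it between $\lfloor1/\theta\rfloor$ and $1/\theta$.

\end{document}
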